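\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Fb}{\overline{F}}

\title{A Short Proof of Non-Associativity\\ for Katth\"an's Minimal Free Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nelson recently proved that, over any field, the minimal free resolution of
$\Bbbk[x,y,z,w]/\langle x^2,w^2,zw,xy,y^2z^2\rangle$ carries no associative
multiplication, whether or not it is commutative or internally graded. We give a
short proof of this theorem, including its relative form. The ingredients are the
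first syzygies of the ideal, the Leibniz rule, Nakayama's lemma, and the
coprimality of $y$ and $z$. No multiplication is constructed and no homotopy is
used. The argument assumes associativity on $16$ triples in place of $32$, and it
applies to a family that contains both Avramov's example and Katth\"an's.
\end{abstract}

\section*{Introduction}

Let $F$ be the minimal free resolution of a quotient $R/I$ of a local or
polynomial ring, with $F_0=R$. A \emph{multiplication} on $F$ is an $R$-bilinear
product such that $F_iF_j\subseteq F_{i+j}$, the element $1\in F_0$ is a two-sided
identity, and the Leibniz rule
\[
\dd(ab)=(\dd a)b+(-1)^{|a|}a(\dd b)
\]
holds. It is \emph{associative at} $(a,b,c)$ if $(ab)c=a(bc)$. The question of
Buchsbaum and Eisenbud \cite{BE77}, whether $F$ always has an associative
graded-commutative multiplication, has a negative answer
\cite{Avr81,Sri92,Sri96,Kat19}.

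Katth\"an's counterexample is the ideal of $R=\Bbbk[x,y,z,w]$ generated by
\[
m_1=x^2,\qquad m_2=w^2,\qquad m_3=zw,\qquad m_4=xy,\qquad m_5=y^2z^2.
\]
He ruled out associative multiplications that are graded-commutative and respect
the standard internal grading \cite[Theorem 5.1]{Kat19}. Nelson removed both
restrictions \cite[Theorem A]{Nel26}, and showed that the result cannot be
obtained from Avramov's obstructions for regular sequences
\cite[Theorem 3.9]{Nel26}. To state his theorem, let $e_1,\dots,e_5$ be the basis
of $F_1$ with $\dd e_i=m_i$, and put
\[
\mathcal C_0=\{1,4\}\times\{1,2,3,4\}\times\{2,3\}.
\]
His $32$ \emph{core triples} are the triples $(e_i,e_j,e_k)$ for which $(i,j,k)$
or $(k,j,i)$ lies in $\mathcal C_0$.

\begin{mainA}[Nelson]
Let $\Bbbk$ be any field, and let $F$ be the minimal free resolution of the
quotient by $\langle m_1,\dots,m_5\rangle$ over $\Bbbk[x,y,z,w]$, over its
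localization at $\langle x,y,z,w\rangle$, or over $\Bbbk[[x,y,z,w]]$. A
multiplication on $F$ that is associative at the $32$ core triples is not
associative at $(e_1,e_5,e_2)$. In particular, no multiplication on $F$ is
associative.
\end{mainA}

The proofs of Katth\"an and Nelson both fix one multiplication, write any other
as a homotopy perturbation of it, and follow the effect on associators. In
\cite{Nel26} this takes the whole resolution, an explicit retraction from the
Taylor complex, product tables, a normalized comparison lemma, a variation formula
for associators, and an analysis of $32$ homotopy coefficients.

We work with the given multiplication alone. Modulo $\langle x,w\rangle$,
associativity on $\mathcal C_0$ forces $e_1$ (on the left) and $e_2$ (on the right)
to annihilate every cycle of degree two. The product $e_1e_5e_2$ is then divisible
by $z^2$ in one bracketing and by $y^2$ in the other. Dividing it by
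$y^2z^2=\dd e_5$ exhibits $e_1e_2$ as a boundary, contrary to minimality.

Several ingredients come from the earlier work. The triple $(e_1,e_5,e_2)$ is the
one used by Katth\"an. The reduction modulo $\langle x,w\rangle$, the partition
$\{1,4\}\cup\{2,3\}$, the module $G$ below, and the idea of using Nakayama's lemma
are Nelson's. What is new is to treat $G$ as the module of cycles, to apply
Nakayama's lemma to products with $G$ instead of homotopy coefficients, and to
finish by divisibility instead of computing an associator. No result of
\cite{Kat19} or \cite{Nel26} is used in the proofs.

Section \ref{sec:res} writes down the first syzygies, and Section
\ref{sec:obstruction} proves Theorem A. Section \ref{sec:family}, which is not
needed for that proof, treats a family of ideals.

Throughout, degree means homological degree. Multiplications are not assumed to be
graded-commutative or to preserve any internal grading.

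\section{The resolution}\label{sec:res}

In this section we record the map $F_2\to F_1$. No later differential will be
computed.

\subsection{The first syzygies}

The syzygies of a list of monomials $m_i$ are generated by the elements
\[
s_{ij}=\frac{m_ie_j-m_je_i}{\gcd(m_i,m_j)}\qquad(i<j);
\]
see \cite[Lemma 15.1]{Eis95}. In our case $s_{15}=yz^2s_{14}+xs_{45}$ and
$s_{25}=y^2zs_{23}+ws_{35}$ are redundant. The other eight are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|l|l|l}
ij & s_{ij} & \text{multidegree} & s_{ij}\bmod\langle x,w\rangle\\ \hline
12 & x^2e_2-w^2e_1 & x^2w^2 & 0\\
13 & x^2e_3-zwe_1 & x^2zw & 0\\
24 & w^2e_4-xye_2 & xyw^2 & 0\\
34 & zwe_4-xye_3 & xyzw & 0\\ \hline
14 & xe_4-ye_1 & x^2y & -ye_1\\
23 & we_3-ze_2 & zw^2 & -ze_2\\
35 & we_5-y^2ze_3 & y^2z^2w & -y^2ze_3\\
45 & xe_5-yz^2e_4 & xy^2z^2 & -yz^2e_4
\end{array}
\end{equation}
None of these multidegrees divides another, so the eight syzygies are minimal
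generators. Thus $F_2$ has a basis of eight elements $e_{ij}$ with
$\dd e_{ij}=s_{ij}$. We also set $e_{ji}=-e_{ij}$ and $e_{ii}=0$.

By flatness, the minimal resolutions over the localization and the completion are
obtained by extending scalars. A multiplication extends along with them, and stays
associative at any triple where it was associative. It therefore suffices to prove
Theorem A over $\Bbbk[[x,y,z,w]]$. From now on $F$ is the resolution over this
ring, and $\fm$ is its maximal ideal.

\subsection{Reduction modulo $\langle x,w\rangle$}

Put
\[
B=\Bbbk[[y,z]],\qquad \fn=\langle y,z\rangle B,\qquad \Fb=F/\langle x,w\rangle F.
\]
Then $\Fb$ is a complex of finite free $B$-modules with
$\dd\Fb\subseteq\fn\Fb$, and a multiplication on $F$ induces one on $\Fb$. We keep
the names of basis elements after reduction. In $\Fb$, the elements
$e_1,\dots,e_4$ are cycles and $\dd e_5=y^2z^2$. Set
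\[
U=Be_1+Be_4,\qquad V=Be_2+Be_3,\qquad G=\ker(\dd\colon\Fb_2\to\Fb_1).
\]
Since $B$ is a domain, the last column of \eqref{eq:table} shows that $G$ is
spanned by $e_{12},e_{13},e_{24},e_{34}$. These form part of a basis of $\Fb_2$,
so
\begin{equation}\label{eq:summand}
G\cap\fn\Fb_2=\fn G.
\end{equation}

\section{The relative obstruction}\label{sec:obstruction}

Theorem A is contained in the following statement, which involves only half of the
core triples.

\begin{thm}[An obstruction on seventeen triples]\label{thm:relative}
No multiplication on $F$ is associative both at $(e_1,e_5,e_2)$ and at the $16$
triples $(e_i,e_j,e_k)$ with $(i,j,k)\in\mathcal C_0$.
\end{thm}

Throughout this section, fix a multiplication on $F$. For submodules
$X,Y\subseteq\Fb$, write $XY$ for the $B$-span of the products $ab$ with $a\in X$
and $b\in Y$.

\subsection{Products of the first four generators}

The following lemma does not use associativity.

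\begin{lem}\label{lem:products}
In $\Fb$ one has $UV=G$, $\;UU+VV\subseteq\fn G$, and $e_1e_2\notin\fn\Fb_2$.
\end{lem}

\begin{proof}
Let $i,j\le4$. In $F$, the Leibniz rule gives $\dd(e_ie_j)=m_ie_j-m_je_i$, which
is also the differential of $\gcd(m_i,m_j)e_{ij}$. Since $F$ is exact and minimal,
\[
e_ie_j\equiv\gcd(m_i,m_j)\,e_{ij}\pmod{\fm F_2}.
\]
Now pass to $\Fb$, where $e_ie_j$ is a product of cycles and so lies in $G$. If
$i,j$ both lie in $\{1,4\}$ or both lie in $\{2,3\}$, the gcd is divisible by $x$
or $w$. Hence $e_ie_j\in\fn G$ by \eqref{eq:summand}. If $i\in\{1,4\}$ and
$j\in\{2,3\}$, the gcd is $1$. Hence $e_1e_2,\,e_1e_3,\,e_4e_2,\,e_4e_3$ are
congruent modulo $\fn G$ to $e_{12},\,e_{13},\,-e_{24},\,-e_{34}$. Thus
$e_1e_2\notin\fn\Fb_2$, and $UV=G$ by Nakayama's lemma.
\end{proof}

\subsection{Proof of the obstruction}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Suppose that the multiplication is associative at all seventeen triples. We
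compute in $\Fb$.

\smallskip
\emph{Step 1: $UG=GV=0$.} Associativity on $\mathcal C_0$ and Lemma
\ref{lem:products} give
\[
UG=U(UV)=(UU)V\subseteq\fn(GV),\qquad GV=(UV)V=U(VV)\subseteq\fn(UG).
\]
By Nakayama's lemma, the finitely generated module $UG+GV$ is zero.

\smallskip
\emph{Step 2: $e_1e_2$ is a boundary.} We have
\[
\dd(e_1e_5)=-y^2z^2e_1=\dd(yz^2e_{14}),\qquad
\dd(e_5e_2)=y^2z^2e_2=\dd(-y^2ze_{23}).
\]
Thus $e_1e_5-yz^2e_{14}$ and $e_5e_2+y^2ze_{23}$ lie in $G$. Since $Ge_2=0$ and
$e_1G=0$, the element $\xi=(e_1e_5)e_2=e_1(e_5e_2)$ satisfies
\[
\xi=yz^2\,(e_{14}e_2)=-y^2z\,(e_1e_{23}).
\]
It is divisible by both $z^2$ and $y^2$ in the free module $\Fb_3$, so
$\xi=y^2z^2\eta$ for some $\eta\in\Fb_3$. As $e_2$ is a cycle,
\[
y^2z^2\,\dd\eta=\dd\xi=\dd(e_1e_5)\,e_2=-y^2z^2\,e_1e_2.
\]
Cancelling $y^2z^2$ gives $e_1e_2=-\dd\eta\in\fn\Fb_2$, which contradicts Lemma
\ref{lem:products}.
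\end{proof}

This completes the proof of Theorem A.

\begin{rem}
Exactness of $F$ enters this section only in Lemma \ref{lem:products}, before the
reduction. The complex $\Fb$ is not acyclic. Some hypothesis beyond associativity
at $(e_1,e_5,e_2)$ is necessary, because \cite[Example 3.1]{Nel26} gives a
multiplication that is associative at that triple.
\end{rem}

\section{A family containing Avramov's example}\label{sec:family}

Keep $m_1,\dots,m_4$ and replace $m_5$ by $yzc$, where $c$ is any nonzero element
of $B$. Katth\"an's ideal is the case $c=yz$, and Avramov's ideal
\cite[Example 2.2]{Avr81} is the case $c=1$. For polynomials $c\in\fn$, the next
theorem gives \cite[Theorem 3.7]{Nel26} by extension of scalars. For $c=1$ more is
known: every multiplication fails at $(e_1,e_5,e_2)$ itself
\cite[Proposition 1.3]{Nel26}.

\begin{thm}\label{thm:family}
Let $0\ne c\in\Bbbk[[y,z]]$. The conclusion of Theorem \ref{thm:relative} holds
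for the minimal free resolution of
$\Bbbk[[x,y,z,w]]/\langle x^2,w^2,zw,xy,yzc\rangle$.
\end{thm}

\begin{proof}
We first find the syzygies. As in Section \ref{sec:res}, the six elements $s_{ij}$
with $j\le4$ minimally generate the syzygies of $m_1,\dots,m_4$. The prime ideal
$\langle x,w\rangle$ contains $m_1,\dots,m_4$ but not $yzc$, so it contains the
coefficient of $e_5$ in every syzygy. Hence all syzygies are generated by these
six together with
\[
s_{35}=we_5-yce_3,\qquad s_{45}=xe_5-zce_4.
\]
All entries lie in $\fm$, so the five generators of the ideal are minimal.

In a relation $\sum a_{ij}s_{ij}=0$, the coefficient of $e_5$ forces
$(a_{35},a_{45})=r(x,-w)$ for some $r$. Since $xs_{35}-ws_{45}=cs_{34}$, we obtain
a relation among the first six syzygies in which $s_{34}$ has coefficient
$a_{34}+rc$. Therefore $a_{34}+rc\in\fm$, and all other $a_{ij}$ lie in $\fm$. If
$c\in\fn$, the eight syzygies are thus minimal generators, and $F_2$ has a basis
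$e_{ij}$ as before. If $c$ is a unit, the seven other than $s_{34}$ are minimal
generators. In that case we define $e_{34}=c^{-1}(xe_{35}-we_{45})$, which has
differential $s_{34}$ and vanishes in $\Fb$.

In both cases $\dd e_{35}=-yce_3$ and $\dd e_{45}=-zce_4$ in $\Fb$. So $G$ is
again spanned by $e_{12},e_{13},e_{24},e_{34}$, and the nonzero elements of this
list, which include $e_{12}$, form part of a basis. Equation \eqref{eq:summand},
Lemma \ref{lem:products} and Step 1 follow as before. In Step 2, the cycles are
$e_1e_5-zce_{14}$ and $e_5e_2+yce_{23}$, so
\[
\xi=zc\,(e_{14}e_2)=-yc\,(e_1e_{23}).
\]
Cancelling $c$ shows that $y$ divides $e_{14}e_2$, and hence $\xi=yzc\,\eta$ for
some $\eta\in\Fb_3$. Since $\dd\xi=-yzc\,e_1e_2$, we reach the same contradiction
$e_1e_2=-\dd\eta\in\fn\Fb_2$.
\end{proof}

\section*{Declaration of generative AI}

This note was written by an AI model. No computer algebra was used.

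\end{document}
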